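# Time series confidence regions from an invariance principle alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block-based confidence regions for time series are usually justified by mixing conditions or, under long memory, by calculations specific to a model. This paper shows that an invariance principle is enough, provided its limit has ergodic increments. Subsampling of partial-sum statistics is then consistent for every block length $b$ with $b\to\infty$ and $b/n\to0$. We use this to calibrate expansive block empirical likelihood from blocks of all lengths. The resulting region for a vector mean has asymptotically exact coverage and shrinks at the rate of the sample mean. It requires no knowledge of the rate or the limit, and it allows long memory, non-Gaussian limits and infinite variance. We also determine what is lost without ergodicity. Over all stationary sequences with an invariance principle of index $H$, the supremum of the coverage levels that can be guaranteed at that rate, by any method, is exactly $1-H$.

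## 1. Introduction

Kitamura [10] extended the empirical likelihood of Owen [19] to mixing time series by replacing observations with blocks. Nordman, Bunzel and Lahiri [15] removed the block length from this blockwise empirical likelihood (BEL). Their expansive block empirical likelihood (EBEL) assumes essentially only that the partial sums converge to Brownian motion. Its critical values are tied to that limit, however. Long memory and heavy tails produce other limits, and the analyst seldom knows which one applies.

Subsampling can estimate an unknown limit law, but its basic theorem [20] assumes strong mixing. Beyond mixing, validity has been established one model at a time. There are results for functions of Gaussian sequences [8], linear processes [16, 23], functions of linear processes [26] and certain heavy-tailed volatility models [9]. BEL has also been adapted to long-memory linear processes [17]. The work closest to ours is that of Bai, Taqqu and Zhang [4], who combine self-normalization with subsampling for functions of Gaussian sequences. Their restriction on the block length was relaxed by Betken and Wendler [5]. Bai and Taqqu [3] reduced it to $b=o(n)$ for a class of fractional spectral densities. These last two papers allow arbitrary statistics, but they rely on the Gaussian structure to bound the dependence between distant blocks.

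We show that statistics governed by partial sums need no such bound. It suffices that the *limit process* have ergodic increments, which all the classical limits do. This leads to a single EBEL region that is valid under every such invariance principle. We then ask whether some other method could dispense with ergodicity as well. The answer is negative and can be made exact. For example, no interval of length $O_p(n^{-1/2})$ can guarantee more than 50% asymptotic coverage over all stationary sequences with a root-$n$ invariance principle. This holds although validity is required only for each fixed process, and not uniformly.

Section 2 presents the method and the results. Section 3 gives examples, Section 4 discusses limitations, and Section 5 contains the proofs.

We first recall the EBEL statistic. Fix $\gamma\ge0$ and use the weight function $t^\gamma$, which includes the constant and linear weights of [15]. For $y_1,\dots,y_b\in\mathbb R^d$, put
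$$
\begin{aligned}
\ell(y_1,\dots,y_b)&=-\frac1b\log\sup\Big\{\prod_{j=1}^b bp_j:\ p_j\ge0,\ \sum_jp_j=1,\ \sum_jp_j(j/b)^\gamma y_j=0\Big\}\\
&=\sup_a\frac1b\sum_{j=1}^b\log\big(1+(j/b)^\gamma a'y_j\big).
\end{aligned}\tag{1}
$$
The last supremum is over those $a$ for which all arguments of the logarithm are nonnegative. The equality is the usual Lagrange duality [19], and both sides may be $+\infty$. Applying an invertible linear map to all the $y_j$ leaves $\ell$ unchanged.

Let $\ell_{b,i}(\mu)$ denote (1) with $y_j=\sum_{t=i+1}^{i+j}(X_t-\mu)$. The EBEL statistic is $\ell_n(\mu)=\ell_{n,0}(\mu)$. In the Brownian case its limit at the true mean is $\Lambda(B)$ [15], where $B$ is standard Brownian motion and
$$
\Lambda(g)=\sup\Big\{\int_0^1\log\big(1+t^\gamma a'g(t)\big)\,dt:\ 1+t^\gamma a'g(t)\ge0\text{ for }0\le t<1\Big\}.
$$

## 2. Self-calibrated expansive block empirical likelihood

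### 2.1. Mean inference

Let $\{X_t\}$ be strictly stationary in $\mathbb R^d$ with mean $\mu_0$. We evaluate the EBEL statistic at the sample mean on every block, and pool the values:
$$
\hat F_n(x)=\sum_{b=1}^n\frac{\pi_{n,b}}{n-b+1}\sum_{i=0}^{n-b}\mathbf 1\{\ell_{b,i}(\bar X_n)\le x\}.
$$
The nonrandom weights $\pi_{n,b}\ge0$ sum to one and satisfy
$$
\sum_{K\le b\le n/K}\pi_{n,b}\to1\qquad\text{for every }K.\tag{2}
$$
The choice $\pi_{n,b}\propto1/b$ satisfies (2) and contains no tuning constant. A point mass at any $b_n\to\infty$ with $b_n/n\to0$ also satisfies (2). For $0<\alpha<1$, define
$$
\hat q_n=\inf\{x:\hat F_n(x)\ge1-\alpha\},\qquad \hat C_n=\{\mu:\ell_n(\mu)\le\hat q_n\}.
$$

Write $S_k=\sum_{t=1}^k(X_t-\mu_0)$, and define the shift of a path $g$ by $\vartheta_sg=g(s+\cdot)-g(s)$.

**Assumptions.**

**(A.1)** There are diagonal matrices $A_n$, whose positive diagonal entries vary regularly with indices $H_1,\dots,H_d\in(0,1)$, such that
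$$Z_n(\cdot)=A_n^{-1}S_{\lfloor n\cdot\rfloor}\Rightarrow Z$$
in $D([0,\infty),\mathbb R^d)$ with Skorokhod's (strong) $M_1$ topology. No $a\neq0$ has $a'Z\equiv0$ almost surely.

**(A.2)** The process $Z$ has ergodic increments. That is, if a measurable $\phi$ satisfies $\phi(\vartheta_sZ)=\phi(Z)$ a.s. for each $s\ge0$, then $\phi(Z)$ is a.s. constant.

Convergence in the $J_1$ or locally uniform topology implies $M_1$ convergence. The procedure uses neither $A_n$ nor the law of $Z$, and the data themselves need not be ergodic.

By the standard scaling argument of Lamperti [12], (A.1) gives
$$
\vartheta_sZ\overset d=Z,\qquad Z(c\,\cdot)\overset d=c^HZ,\qquad c^H=\operatorname{diag}(c^{H_1},\dots,c^{H_d}).\tag{3}
$$
The probability of a jump at $t$ is therefore the same for all $t>0$. Only countably many $t$ can have a positive jump probability, so this probability is zero.

### 2.2. Main distributional results

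Exact calibration requires a finite limit with a continuous distribution. Both properties follow from the assumptions.

**Theorem 1.** *Under (A.1)–(A.2):*

*(i) almost surely, $\inf_{t<1}a'Z(t)<0$ for all $a\ne0$, and $\Lambda(Z)<\infty$;*

*(ii) the distribution function $F$ of $\Lambda(Z)$ is continuous.*

Part (i) says that the origin is interior to the convex hull of the path. This was known for Brownian and fractional Brownian motion [15, 7].

The next theorem takes the place of a mixing condition. It concerns general statistics $T_{b,i}=t_b(X_{i+1},\dots,X_{i+b})$, which may take infinite values, and their subsampling distributions
$$
\hat G_{n,b}(x)=\frac1{n-b+1}\sum_{i=0}^{n-b}\mathbf 1\{T_{b,i}\le x\}.
$$

**Theorem 2.** *Let $\{X_t\}$ be strictly stationary. Suppose that a real, measurable, stationary process $\{\tau_s\}_{s\ge0}$ satisfies*
$$
(T_{b,0},T_{b,\lfloor bs\rfloor})\Rightarrow(\tau_0,\tau_s)\quad\text{as }b\to\infty,\text{ for each }s>0.
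$$
*Let $x$ be a continuity point of the distribution function $G$ of $\tau_0$. Let $G_\infty(x)$ be the mean-square limit of $L^{-1}\int_0^L\mathbf 1\{\tau_s\le x\}\,ds$ as $L\to\infty$. Then*
$$
\lim_{K\to\infty}\ \sup_{(n,b):\,K\le b\le n/K}E\big(\hat G_{n,b}(x)-G(x)\big)^2=\operatorname{Var}G_\infty(x).
$$

The limit $G_\infty(x)$ exists by the mean ergodic theorem. Thus subsampling is consistent at $x$ for all $b\to\infty$ with $b/n\to0$ if and only if $G_\infty(x)$ is constant. In particular, it is consistent when $\tau$ is ergodic.

The proof first holds $b/n$ fixed, as in fixed-$b$ subsampling [21]. It then reaches all smaller ratios by the blocking inequality familiar from ergodic theory.

**Theorem 3.** *Under (A.1)–(A.2) and (2), as $n\to\infty$:*

*(i) $\ell_n(\mu_0)\Rightarrow\Lambda(Z)$, and $\sup_x|\hat F_n(x)-F(x)|\to0$ in probability;*

*(ii) $P(\mu_0\in\hat C_n)\to1-\alpha$;*

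*(iii) $\sup_{\mu\in\hat C_n}\|nA_n^{-1}(\mu-\mu_0)\|=O_p(1)$.*

By (iii), each coordinate of the region shrinks at the rate of the corresponding sample mean, even when these rates differ. By (i), $\hat q_n$ converges to the $(1-\alpha)$ quantile of $F$ whenever that quantile is unique. In the Brownian case one therefore recovers the critical value of [15].

### 2.3. Other parameters and statistics

The same principle applies to other common procedures. In parts (i) and (ii) below, $a_n$ is a scalar sequence, regularly varying with index in $(0,1)$.

**Corollary 1.** *Let $\{X_t\}$ be strictly stationary.*

*(i) Suppose that estimating functions $\psi(X_t;\theta_0)$ have mean zero and satisfy (A.1)–(A.2) with $A_n=a_nI$. Suppose that $\hat\theta_n-\theta_0=O_p(a_n/n)$ and, for $\theta$ near $\theta_0$,*
$$\|\psi(x;\theta)-\psi(x;\theta_0)\|\le J(x)\|\theta-\theta_0\|,\qquad EJ(X_1)<\infty.$$
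*Construct $\hat C_n$ with $\psi(X_t;\theta)$ in place of $X_t-\mu$ and $\hat\theta_n$ in place of $\bar X_n$. Then $P(\theta_0\in\hat C_n)\to1-\alpha$.*

*(ii) Suppose that a real estimator satisfies $\hat\theta_n-\theta_0=n^{-1}\sum_{t\le n}\psi(X_t)+o_p(a_n/n)$. Suppose that $a_n^{-1}\sum_{t\le ns}\psi(X_t)$ converges in finite-dimensional distributions to a measurable process $Z(s)$ with stationary ergodic increments. Let $\hat\theta_{b,i}$ be the block estimates. If $b\to\infty$ and $b/n\to0$, then the empirical law of $(b/a_b)(\hat\theta_{b,i}-\hat\theta_n)$ converges weakly, in probability, to the law of $Z(1)$.*

*(iii) Suppose that $n^{-1/2}S_{\lfloor n\cdot\rfloor}\Rightarrow\Sigma^{1/2}B$ and $n^{-1}\operatorname{Var}S_n\to\Sigma$, with $\Sigma$ positive definite. Let $R_{n,b}$ be the BEL ratio at $\mu_0$, that is, Owen's ratio for a zero mean applied to the overlapping sums $S_{i+b}-S_i$. If $b\to\infty$ and $b/n\to0$, then $-(2/b)\log R_{n,b}\Rightarrow\chi^2_d$.*

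Part (ii) is the Politis–Romano theorem for asymptotically linear estimators, with no mixing assumption. Part (iii) does the same for Kitamura's theorem for the mean, and it drops the customary condition $b^2/n\to0$.

### 2.4. Limits without ergodic increments

A particular process may violate (A.2) harmlessly. For instance, EBEL is unaffected by a random scale factor in front of Brownian motion. The question is whether (A.2) can be dropped for the whole class.

Take $d=1$ and $0<H<1$. Let $\mathcal P_H$ consist of the stationary laws that satisfy (A.1) with $A_n=n^H$ and $P(Z\equiv0)=0$. Call a sequence of random intervals $C_n=C_n(X_1,\dots,X_n)$ *tight* if its length satisfies $|C_n|=O_p(n^{H-1})$ under each $P\in\mathcal P_H$. The intervals may depend on $H$, and the implied constants may depend on $P$.

**Theorem 4.** *For every $H\in(0,1)$,*
$$
\sup_{\{C_n\}\ \mathrm{tight}}\ \ \inf_{P\in\mathcal P_H}\ \ \liminf_{n\to\infty}P(\mu_0\in C_n)=1-H.
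$$

On the subclass satisfying (A.2), Theorem 3 attains every confidence level at this rate. On the full class, no level above $1-H$ is attainable.

Müller [14] obtained a related negative result for long-run variance estimation under triangular-array contamination. Theorem 4 concerns fixed stationary processes and all interval procedures. Its proof builds one unfavourable process in infinitely many stages, a strategy used for other purposes by Ornstein and Weiss [18]. Valid intervals with a slower rate are available very generally; see Longla and Peligrad [13].

## 3. Examples

One observation verifies (A.2) in the standard models. Suppose that $Z$ is a measurable function of a two-sided Lévy noise, and that shifting the noise by $s$ turns $Z$ into $\vartheta_sZ$. The noise is mixing under shifts, so $Z$ has ergodic increments. Theorem 3 therefore holds in each case below, under only the hypotheses of the relevant invariance principle.

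- **Short memory.** The limit is Brownian motion. This is the setting of [15].
- **Linear processes with long memory or antipersistence.** The limit is fractional Brownian motion [6]. The innovations may be discrete.
- **Nonlinear functions of long-memory Gaussian or linear processes.** The limits include Hermite processes of every order [22, 25]. The order need not be known.
- **Moving averages with tail index in $(1,2)$.** The limits include stable Lévy motion, possibly only in the $M_1$ topology [2], and linear fractional stable motion under long memory [1].
- **Different rates in different coordinates.** If $U_t$ is fractional Gaussian noise with index above $3/4$, then $(U_t,U_t^2)$ has a joint fractional Brownian and Rosenblatt limit driven by one noise.

## 4. Conclusions

Under an invariance principle, exact inference at the rate of the sample mean is possible as soon as the limit has ergodic increments. No further restriction on the dependence is needed. Without that property, the attainable coverage falls to $1-H$.

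These results are pointwise and asymptotic, and we report no simulations. With harmonic weights, the convergence in (2) is only logarithmic. Short blocks also give infinite EBEL values with appreciable probability [27], so $\hat q_n$ can be infinite in moderate samples. The choice of weights will therefore matter in practice.

The unfavourable processes in Theorem 4 have finite variance and continuous limits, but they are mixtures. We have not proved that the same ceiling holds when the data are required to be ergodic while the limit is not.

## 5. Proofs of main results

**Proof of Theorem 1.** (i) Consider the convex cone
$$\mathcal B=\{a:\inf_{t\ge0}a'Z(t)>-\infty\}.$$
Paths are locally bounded, so $\mathcal B$ is unchanged by every $\vartheta_s$. By (A.2), its distance from each rational point is a.s. constant. Its closure is therefore a nonrandom cone.

Suppose that this cone is not $\{0\}$, and choose $a\ne0$ in its relative interior. A convex set contains the relative interior of its closure, so $a\in\mathcal B$ a.s. Let $h=\max\{H_j:a_j\ne0\}$. Form $a_*$ from $a$ by setting to zero the coordinates with $H_j\ne h$.

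By (3), $c^{-h}a'Z(c)\Rightarrow a_*'Z(1)$ as $c\to\infty$. Since $a'Z$ is bounded below, $Y=a_*'Z$ satisfies $Y(1)\ge0$ a.s. The unit increments of $Y$ are thus nonnegative and identically distributed. Concavity gives
$$
E\min\{Y(1),1\}\le E\min\{Y(k)/k,1\}=E\min\{k^{h-1}Y(1),1\}\to0.
$$
Hence $Y(1)=0$ a.s., and $Y\equiv0$ by self-similarity and right-continuity. This contradicts (A.1), so $\mathcal B=\{0\}$ a.s.

By compactness of the unit sphere, the event
$$\{\inf_{t<T}a'Z(t)<0\text{ for all }a\ne0\}$$
now occurs for some finite $T$, almost surely. These events increase with $T$, and by (3) they all have the same probability. That probability is one. For $T=1$ it follows that the constraint set defining $\Lambda(Z)$ is compact, so $\Lambda(Z)<\infty$.

(ii) Put $f(t)=t^\gamma Z(t)$. For $1\le T\le2$, define
$$
K_T=\{a:1+a'f\ge0\text{ on }[0,T)\},\qquad \Phi(T)=\max_{a\in K_T}\int_0^T\log(1+a'f).
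$$
The maximum is attained, at $a_T$ say, by compactness and upper semicontinuity. Also $\Phi(T)/T=\Lambda(Z(T\cdot))\overset d=\Lambda(Z)$.

The logarithm is strongly concave on bounded subintervals of $(0,\infty)$, and $\int_0^1ff'$ is positive definite by (i). Comparing $a_T$ with $(a+a_T)/2$ therefore gives a random $c>0$ such that
$$
\int_0^T\log(1+a'f)\le\Phi(T)-c\|a-a_T\|^2,\qquad a\in K_T.\tag{4}
$$

Suppose that $P(\Lambda(Z)=x)=p>0$, where necessarily $x\ge0$. Let $T$ be uniform on $[1,2]$ and independent of $Z$. Put $\mathcal E=\{t\in[1,2]:\Phi(t)=xt\}$. By Fubini's theorem and the Lebesgue density theorem, with probability $p$ the point $T$ belongs to $\mathcal E$ and is a density point of it. Fix such an outcome. Constants below may depend on it.

We claim that there is $a\ne0$ such that, with $y(s)=a'(Z(T+s)-Z(T))$ and $\sigma(h)=\sup_{s\le h}|y(s)|$,
$$
\int_0^hy(s)\,ds=O\big(h^2+h\sigma(h)^2\big)\qquad\text{as }h\downarrow0\text{ with }T+h\in\mathcal E.\tag{5}
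$$
We shall use the identity $a'f(T+s)-a'f(T)=T^\gamma y(s)+O(s)$.

First let $x=0$. For $t\in\mathcal E$ the interior point $0$ of $K_t$ is a maximizer, so $\int_0^tf=0$. Hence $\int_T^{T+h}f=0$, and $f(T)=0$ by right-continuity. Then (5) holds for any $a$.

Now let $x>0$, and take $a=a_T$. Since $a_{T+h}\in K_T$, (4) gives
$$
xh\le-c\|a_{T+h}-a\|^2+\int_T^{T+h}\log(1+a_{T+h}'f).\tag{6}
$$
The integral is bounded above by $O(h)$, so $a_{T+h}\to a$. Dividing (6) by $h$ then shows that $1+a'f(T)\ge e^x$. Thus $a\in K_{T+h}$ for small $h$, which gives
$$xh\ge\int_T^{T+h}\log(1+a'f).$$
Replacing $a_{T+h}$ by $a$ in the integral in (6) costs $O(h\|a_{T+h}-a\|)$. The negative quadratic term absorbs this up to $O(h^2)$. Consequently
$$
\int_T^{T+h}\big(\log(1+a'f)-x\big)=O(h^2).
$$
It follows that $1+a'f(T)=e^x$, so $a\ne0$. A Taylor expansion of the logarithm proves (5).

Since $T$ is a density point, every $u\in[0,h]$ is within $o(h)$ of some $u'\in[0,h]$ with $T+u'\in\mathcal E$, uniformly in $u$. Also $\sigma(h)\to0$. Hence, as $h\downarrow0$ without restriction,
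$$
\sup_{u\le h}\Big|\int_0^uy\Big|\le o(h)\sigma(h)+O(h^2).\tag{7}
$$
Set $Z^h(s)=h^{-H}(Z(T+hs)-Z(T))$, so that $y(hs)=(h^Ha)'Z^h(s)$. Define
$$
\Psi(g)=\frac{\inf_{\|e\|=1}\sup_{u\le1}|\int_0^ue'g|}{1+\sup_{s\le1}\|g(s)\|}.
$$
Every $H_j<1$, so $h/\|h^Ha\|\to0$. Dividing (7) by $h\|h^Ha\|$ shows that $\Psi(Z^h)\to0$ on an event of probability $p$. But $Z^h\overset d=Z$ for every $h$, and $\Psi(Z)>0$ a.s. by (i) and compactness. This contradiction proves (ii). ∎

**Proof of Theorem 2.** Put $Y_{b,i}=\mathbf 1\{T_{b,i}\le x\}-G(x)$, and let $v_b(N)$ be the $L^2$ norm of $N^{-1}\sum_{i<N}Y_{b,i}$. By hypothesis, $r_b(k)=EY_{b,0}Y_{b,k}$ satisfies
$$r_b(\lfloor bs\rfloor)\to r(s)=\operatorname{Cov}(\mathbf 1\{\tau_0\le x\},\mathbf 1\{\tau_s\le x\}).$$
For a fixed integer $L$, bounded convergence gives, as $b\to\infty$,
$$
v_b(Lb)^2=\frac1{Lb}\sum_{|k|<Lb}\Big(1-\frac{|k|}{Lb}\Big)r_b(|k|)\ \longrightarrow\ V_L:=\frac2L\int_0^L\Big(1-\frac sL\Big)r(s)\,ds.
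$$
Here $V_L$ is the variance of $L^{-1}\int_0^L\mathbf 1\{\tau_s\le x\}\,ds$, so $V_L\to\operatorname{Var}G_\infty(x)$.

Divide $N$ consecutive indices into groups of size $Lb$ and a remainder. Stationarity and the triangle inequality give
$$
v_b(N)\le v_b(Lb)+Lb/N.
$$
For $K\le b\le n/K$ we have $N=n-b+1\ge(K-1)b$. The limit in the theorem is therefore at most $V_L$, for every $L$.

Conversely, fix $L\ge K$, take $n=(L+1)b-1$ and let $b\to\infty$. This shows that the supremum for that $K$ is at least $V_L$. Let $L\to\infty$ in both bounds. ∎

Theorem 3 needs a deterministic continuity lemma. Write $[g(t-),g(t)]$ for the line segment joining these points, with $g(0-)=g(0)$.

**Lemma 1.** *Let $g$ be càdlàg on $[0,1]$ and continuous at $1$, with $\inf_{t<1}a'g(t)<0$ for all $a\ne0$. Let $b\to\infty$. Suppose that the distance from $y_{b,j}$ to $[g(t-),g(t)]$ tends to zero along every subsequence with $j/b\to t$. Then $\ell(y_{b,1},\dots,y_{b,b})\to\Lambda(g)$.*

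*Proof.* Let $f(t)=t^\gamma g(t)$ and $f_b(t)=(\lceil bt\rceil/b)^\gamma y_{b,\lceil bt\rceil}$. The $f_b$ are uniformly bounded and converge to $f$ at its continuity points.

If $a$ is feasible for $\Lambda(g)$ and $0<\rho<1$, then eventually $1+\rho a'f_b\ge(1-\rho)/2$ everywhere. Dominated convergence and concavity give
$$\liminf\ell\ge\int_0^1\log(1+\rho a'f)\ge\rho\int_0^1\log(1+a'f).$$
Hence $\liminf\ell\ge\Lambda(g)$.

Conversely, let $a_b$ be feasible in (1). This sequence is bounded, since otherwise a limiting direction $e$ would satisfy $e'f\ge0$ on $[0,1)$. Each of its limit points is feasible for $\Lambda(g)$. The integrands $\log(1+a_b'f_b)$ are bounded above, so Fatou's lemma gives $\limsup\ell\le\Lambda(g)$. ∎

We use one property of $M_1$ convergence, which follows from the convergence of completed graphs [24, Chapter 12]:
$$
g_k\to g,\quad t_k\to t\quad\Longrightarrow\quad\operatorname{dist}\big(g_k(t_k),[g(t-),g(t)]\big)\to0.\tag{8}
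$$

**Proof of Theorem 3.** By linear invariance, $\ell_{b,i}(\mu)$ equals (1) evaluated at
$$
y_j=Z_b\big((i+j)/b\big)-Z_b(i/b)-jA_b^{-1}(\mu-\mu_0).\tag{9}
$$
Fix $s$, and use Skorokhod's representation to make $Z_b\to Z$ almost surely. The path $Z$ is a.s. continuous at $1$, $s$ and $s+1$. Theorem 1(i), (8) and Lemma 1 give
$$
\big(\ell_{b,0}(\mu_0),\ell_{b,\lfloor bs\rfloor}(\mu_0)\big)\Rightarrow\big(\Lambda(Z),\Lambda(\vartheta_sZ)\big).
$$
The process $\tau_s=\Lambda(\vartheta_sZ)$ is stationary and ergodic, and $F$ is continuous. Theorem 2 therefore applies at every $x$, with limit zero.

Next we replace $\mu_0$ by $\bar X_n$. Take any sequence $(n,b,i)$ with $b\to\infty$ and $n/b\to\infty$. The replacement changes each vector in (9) by at most
$$
\|(b/n)A_b^{-1}A_nZ_n(1)\|=o_p(1),\tag{10}
$$
by Potter's bounds and $H_j<1$. Choose nonrandom $\delta\to0$ that exceed (10) with probability tending to one. Consider the supremum and the infimum of $\ell$ over all perturbations of size at most $\delta$ of the vectors (9) at $\mu_0$. Their joint law does not depend on $i$, and by Lemma 1 it converges to that of $(\Lambda(Z),\Lambda(Z))$. Since $F$ is continuous,
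$$
P\big(\mathbf 1\{\ell_{b,i}(\bar X_n)\le x\}\ne\mathbf 1\{\ell_{b,i}(\mu_0)\le x\}\big)\to0.
$$
The sequence was arbitrary, so this convergence is uniform over $i$ and $K\le b\le n/K$ as $K\to\infty$. Together with Theorem 2 and (2), it yields $E|\hat F_n(x)-F(x)|\to0$. Monotonicity and the continuity of $F$ give (i).

For (ii), take a small $\varepsilon>0$ and choose $x_\pm$ with $F(x_\pm)=1-\alpha\pm\varepsilon$. Then $P(x_-\le\hat q_n\le x_+)\to1$. All limit points of the coverage probability thus lie within $\varepsilon$ of $1-\alpha$. The same argument gives $\hat q_n=O_p(1)$.

For (iii), let $c=nA_n^{-1}(\mu-\mu_0)\ne0$ and $M_n=1+\sup_{t\le1}\|Z_n(t)\|=O_p(1)$. With $a=-c/(2M_n\|c\|)$,
$$
1+t^\gamma a'\big(Z_n(t)-tc\big)\ge\tfrac12\big(1+t^{1+\gamma}\|c\|/M_n\big).
$$
At least half of the points $j/n$ are at least $1/2$. Hence
$$\ell_n(\mu)\ge-\log2+\tfrac12\log\big(1+2^{-1-\gamma}\|c\|/M_n\big).$$
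Every $\mu\in\hat C_n$ therefore satisfies $\|c\|\le2^{3+\gamma}M_ne^{2\hat q_n}$. ∎

**Proof of Corollary 1.** (i) Repeat the proof of Theorem 3(i)–(ii), replacing (10) by
$$a_b^{-1}\|\hat\theta_n-\theta_0\|\sum_{t=i+1}^{i+b}J(X_t)=O_p\big(ba_n/(na_b)\big)=o_p(1).$$

(ii) Apply Theorem 2 with $T_{b,i}=(b/a_b)(\hat\theta_{b,i}-\theta_0)$ and $\tau_s=Z(s+1)-Z(s)$. Centering at $\hat\theta_n$ shifts all these values by the same $o_p(1)$ quantity.

(iii) Let $y_i=b^{-1/2}(S_{i+b}-S_i)$ and $N=n-b+1$. By Theorem 2, the empirical law of $a'y_i$ converges in probability to $N(0,a'\Sigma a)$. The variances also converge, so $(a'y_0)^2$ is uniformly integrable. Hence $N^{-1}\sum_iy_iy_i'\to\Sigma$ in probability.

Continuity of the Brownian limit gives $\max_i\|y_i\|=o_p(\sqrt{n/b})$. After telescoping, it also gives
$$\bar y=\sqrt b\,\big(S_n+o_p(\sqrt n)\big)/N.$$
Thus, uniformly over $\|\lambda\|\le C\|\bar y\|$ for any fixed $C$,
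$$
\sum_i\log(1+\lambda'y_i)=N\Big(\lambda'\bar y-\tfrac12\big(1+o_p(1)\big)\lambda'\Sigma\lambda\Big).
$$
For large $C$, concavity places the global maximum in this ball with probability tending to one. Therefore $-(2/b)\log R_{n,b}=S_n'\Sigma^{-1}S_n/n+o_p(1)$. ∎

**Proof of Theorem 4, lower bound.** For $q>2$, consider the intervals
$$
\bar X_n\pm\frac qn\max_{k\le n}\Big|\sum_{t\le k}(X_t-\bar X_n)\Big|.
$$
By (8) they are tight. Their limiting noncoverage is at most the probability of the event
$$\Gamma=\Big\{|Z(1)|\ge q\sup_{t\le1}|Z(t)-tZ(1)|\Big\}.$$

Let $R(t)=\sup_{s\le t}|Z(s)|$. By (3), $P(R(t)=0)$ does not depend on $t$, so it equals $P(Z\equiv0)=0$. We have $R(1/2)\le R(1)$ and $R(1/2)\overset d=2^{-H}R(1)$. Hence
$$
E\log\frac{R(1)}{R(1/2)}=\int_{\mathbb R}\big[P(\log R(1/2)\le y)-P(\log R(1)\le y)\big]\,dy=H\log2.
$$
On $\Gamma$ we have $R(1/2)\le(1/2+1/q)R(1)$. Markov's inequality gives
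$$P(\Gamma)\le\frac{H\log2}{\log(2q/(q+2))},$$
which tends to $H$ as $q\to\infty$. ∎

The upper bound rests on the following idea. A square wave looks like a shift of the mean while the sample is much shorter than its period. Waves repeated along the axis $v=\log n$ can hide a large shift at a fraction $H$ of all scales. A procedure might anticipate this from earlier repetitions, but we show that a tight procedure cannot always do so.

Fix a tight sequence $C_n$, a number $\varepsilon>0$ and an integer $m\ge1$. Let $\chi$ have period one, with $\chi=1$ on $[0,1/2)$ and $\chi=-1$ on $[1/2,1)$. For an interval $I=[s,s')$, put $u=(1-H)s+Hs'$ and
$$
V_I(t)=\eta_Ie^{-(1-H)s}\int_0^t\chi(e^{-u}r+\varphi_I)\,dr.
$$
Here $\eta_I$ is standard normal, $\varphi_I$ is uniform on $[0,1]$, and all these variables are independent. The process $V_I$ has stationary increments, and
$$
e^{-Hv}V_I(e^v\cdot)\overset d=V_{I-v},\qquad \sup_{0\le t\le T}|V_I(t)|\le|\eta_I|\min\{Te^{-(1-H)s},e^{Hs'}\}.\tag{11}
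$$

A *pattern* is a family of such intervals, each of length at least one, that covers no point more than $m$ times. It has at most $m$ left endpoints and at most $m$ right endpoints in any half-open unit interval. For a random pattern $\omega$ in $[0,\infty)$, set
$$
S(t)=B_H(t)+\sum_{I\in\omega}V_I(t),\qquad X_t=\mu+S(t)-S(t-1),\tag{12}
$$
where $B_H$ is an independent fractional Brownian motion. By (11), this defines a stationary sequence with mean $\mu$ and finite variance. Write $\omega|W$ for the family of intervals of $\omega$ that meet $W$.

**Lemma 2.** *(i) Let $\omega^*$ be a random pattern on $\mathbb R$ with a shift-invariant law. Suppose that, for each $R$ and $W=[v-R,v+R]$, the total variation distance between the laws of $\omega|W$ and $\omega^*|W$ tends to zero as $v\to\infty$. Then the law of (12) belongs to $\mathcal P_H$.*

*(ii) Given $n$ and $\delta>0$, there is $T$ with the following property. If the intervals starting before $T$ have the same joint law in two random patterns, then the resulting laws of $(X_1-\mu,\dots,X_n-\mu)$ differ by at most $\delta$ in total variation.*

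*Proof.* With $v=\log n$, the process $n^{-H}S(n\cdot)$ has the law of $B_H+\sum_{I\in\omega-v}V_I$. By (11), intervals missing $[-R,R]$ contribute $O(e^{-\min(H,1-H)R})$ in expected supremum norm on any fixed compact set. This bound is uniform over patterns. Letting $v\to\infty$ and then $R\to\infty$ gives weak convergence to $Z=B_H+\sum_{I\in\omega^*}V_I$.

This limit is continuous, so rounding $nt$ has no effect. Also $Z(1)\ne0$ a.s., because it has an independent normal component. This proves (i).

For (ii), intervals starting at or after $T$ add to the data a vector of expected norm $O(\sqrt n\,e^{-(1-H)T})$. The independent fractional Gaussian noise has a nonsingular normal law, which is continuous in total variation under translation. ∎

From now on we draw $\mu$ from $N(0,1)$, independently of everything else. Let $P_\omega$ be the resulting probability, and put $c_n(\omega)=P_\omega(\mu\in C_n)$. We identify random patterns with their laws.

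An *$L$-tiling* is a tiling of $\mathbb R$ by intervals of length $L$, with a uniformly distributed offset. Lengths $L_1,\dots,L_m$ will be chosen successively. Let $\beta_j$ be the union of independent tilings with lengths $L_1,\dots,L_j$, and let $\beta_0$ be empty. Say that $\omega$ has *level $j$ from $T$ on* if $\omega|[T,\infty)$ has the law of $\beta_j|[T,\infty)$. Say that it has level $j$ if this holds for some $T$.

For a random pattern $\omega$ in $[0,\infty)$ with uniformly bounded lengths, define the *cylinder* $[\omega,T]$. It consists of all random patterns in $[0,\infty)$ whose intervals starting before $T$ have the same joint law as those of $\omega$. Every cylinder contains a pattern of level $j$: keep those intervals, and start $\beta_j$ after they have all ended.

Let $\omega$ have level $j<m$, let $M>L$, and let $v=\log n$ be large. Independently draw an $L$-tiling and a uniform variable $U$ on $[v-2M,v-M]$. Let $[s,s+L)$ be the tile containing $v$, and note that $s>U$. We form two new patterns.

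- The pattern $\omega^+(n,M,L)$ adds to $\omega$ all tiles starting after $U$.
- For large $L$, the pattern $\omega^-(n,M,L)$ conditions on the event $\Omega=\{\sqrt L\le v-s\le HL-\sqrt L\}$ and adds only the tiles starting after $U$ and before $s$.

The tiles added in $\omega^-$ lie in $[v-2M,v-\sqrt L]$, so $\omega^-$ still has level $j$.

**Lemma 3.** *Given $D,\delta>0$, there is $L_*$ such that, for $M>L\ge L_*$, every $\omega$ of level $j<m$ and all sufficiently large $n$,*
$$
c_n(\omega^+)\le1-H+P_{\omega^-}\big(|C_n|>Dn^{H-1}\big)+\delta.
$$

*Proof.* We have $P(\Omega^c)=1-H+2/\sqrt L$. Condition on $\Omega$ and on the patterns. Then $\omega^+$ consists of $\omega^-$ and the tiles $I_l=[s+lL,s+(l+1)L)$, $l\ge0$.

The wave of $I_l$ has period at least $ne^{\sqrt L+lL}$. The probability that any of these waves changes sign during $[0,n]$ is thus at most $2\sum_le^{-\sqrt L-lL}$. Apart from this event, the data agree with $\mu+\zeta+Y_t$, where $Y$ is the centered sequence generated by $\omega^-$ and
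$$\zeta=\sum_{l\ge0}\eta_{I_l}\chi(\varphi_{I_l})e^{-(1-H)(s+lL)}.$$
The variable $\zeta$ is $N(0,\sigma^2)$ and independent of $(\mu,Y)$. Moreover $\sigma\ge n^{H-1}e^{(1-H)\sqrt L}$, while $\sigma\to0$ uniformly as $n\to\infty$.

Given $\mu+\zeta$ and $Y$, the mean $\mu$ is normal with variance $\sigma^2/(1+\sigma^2)\ge\sigma^2/2$. An interval determined by $\mu+\zeta+Y$, of length at most $Dn^{H-1}$, therefore covers $\mu$ with conditional probability at most $De^{-(1-H)\sqrt L}$.

Finally, the laws of $\mu+\zeta+Y$ and $\mu+Y$ differ by $o(1)$ in total variation. So the probability of a longer interval is within $o(1)$ of its value under $\omega^-$. Add these bounds and take $L_*$ large. ∎

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. It lets us satisfy finitely many requirements at one sample size, because finite intersections of its members are infinite.

**Lemma 4.** *Let $j<m$, let $L_1,\dots,L_j$ be given, and let $\mathcal K$ be a cylinder. There are $L\ge1$ and a cylinder $\mathcal K'\subset\mathcal K$ such that*
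$$
\lim_{\mathcal U}c_n\big(\omega^+(n,M,L)\big)\le1-H+\varepsilon\tag{13}
$$
*for every $\omega\in\mathcal K'$ of level $j$ and every $M>L$.*

*Proof.* Suppose not. Then for each $L$, every subcylinder contains a pattern of level $j$ that violates (13) for some $M>L$. We construct nested cylinders $[\omega_k,T_k]\subset\mathcal K$, with $T_k\to\infty$, such that $\omega_k$ has level $j$ from $T_k-k$ on. Start with any such cylinder for $k=1$.

Given $[\omega_k,T_k]$, put $t_1=T_k$. Take $Q_1\ge L_*$, where $L_*$ comes from Lemma 3 with $D=k$ and $\delta=\varepsilon/2$. For $i=1,\dots,k$, make the following choices in order.

1. Choose $\nu_i\in[\omega_k,t_i]$ of level $j$ and $M_i>Q_i$ that violate (13) with $L=Q_i$.
2. Choose $t_{i+1}>t_i+2k$ so that $\nu_i$ has level $j$ from $t_{i+1}-2k$ on.
3. Choose $Q_{i+1}$ with $\sqrt{Q_{i+1}}>2M_i+2k$.

There are arbitrarily large $n$ with $c_n(\nu_i^+)>1-H+\varepsilon$ for all $i\le k$. Choose such an $n_k\ge k$, large enough for Lemma 3 and such that $v=\log n_k$ satisfies $v-2M_k>t_{k+1}$. Let $\omega_{k+1}$ be the equal mixture of the patterns $\nu_i^-(n_k,M_i,Q_i)$. It has level $j$ and belongs to $[\omega_k,T_k]$. By Lemma 3,
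$$
P_{\omega_{k+1}}\big(|C_{n_k}|>kn_k^{H-1}\big)\ge\varepsilon/2.
$$
Choose $T_{k+1}>T_k+1$ so that $\omega_{k+1}$ has level $j$ from $T_{k+1}-k-1$ on, and so that Lemma 2(ii) applies with $n_k$ and $\delta=\varepsilon/4$.

Kolmogorov's extension theorem gives a random pattern $\omega_\infty$ belonging to all these cylinders. For every $k$,
$$
P_{\omega_\infty}\big(|C_{n_k}|>kn_k^{H-1}\big)\ge\varepsilon/4.\tag{14}
$$

We check that $\omega_\infty$ satisfies an invariance principle. Let $W$ be a closed interval of length at most $k$ with right endpoint in $[T_k,T_{k+1})$. Then $\omega_\infty|W$ has the law of $\omega_{k+1}|W$. In stage $k$, the family $\nu_i^-|W$ has the law of $\beta_j|W$ unless $W$ meets
$$
[t_i,t_{i+1}-2k]\quad\text{or}\quad[v-2M_i,v-\sqrt{Q_i}].
$$
These $2k$ sets are separated by distances of at least $2k$, so $W$ meets at most one of them. The law of $\omega_\infty|W$ is therefore within $1/k$ of that of $\beta_j|W$.

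By Lemma 2(i), $\omega_\infty$ generates a member of $\mathcal P_H$ for each $\mu$. Tightness and dominated convergence in $\mu$ force the left side of (14) to tend to zero. This is a contradiction. ∎

**Proof of Theorem 4, upper bound.** Apply Lemma 4 for $j=0,\dots,m-1$, each time taking $L_{j+1}=L$ and passing to the smaller cylinder. We obtain one cylinder $\mathcal K$ on which (13) holds at every level $j<m$, with $L=L_{j+1}$. Put $\bar L=\max_jL_j$.

We now construct $m+1$ random patterns that cycle through the levels $0,\dots,m$. At stage $k$ there is one pattern of each level, and each has its level from $T_k-k$ on. Their cylinders at $T_k$ lie in $\mathcal K$. Start with any such collection.

At stage $k$, put $M=k(k+\bar L)$. By (13), we can choose $n_k$ with $\log n_k-2M>T_k$ such that
$$
c_{n_k}\big(\omega^+(n_k,M,L_{j+1})\big)\le1-H+2\varepsilon
$$
holds simultaneously for the current patterns $\omega$ of all levels $j<m$. Replace each of them by its $\omega^+$, which has level $j+1$. Use the same variable $U$ for all of them. In the pattern of level $m$, delete all intervals starting after $U$, which leaves a pattern of level zero. Choose $T_{k+1}>T_k+1$ so that the new levels hold from $T_{k+1}-k-1$ on, and so that Lemma 2(ii) applies with $n_k$ and $\delta=\varepsilon$.

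Each of the $m+1$ nested sequences of cylinders determines a limiting pattern. Let $\bar\omega$ be their equal mixture. For every $k$,
$$
c_{n_k}(\bar\omega)\le1-H+3\varepsilon+\frac1{m+1}.\tag{15}
$$

Again let $W$ have length at most $k$ and right endpoint in $[T_k,T_{k+1})$. If the variable $U$ of stage $k$ exceeds $\sup W$, all patterns show their old levels on $W$. If $U<\inf W-\bar L$, they all show their new levels. In both cases the levels are a permutation of $0,\dots,m$. The remaining values of $U$ have probability at most $(k+\bar L)/M=1/k$.

Lemma 2(i) therefore applies to $\bar\omega$, with $\omega^*$ the equal mixture of $\beta_0,\dots,\beta_m$. So $\bar\omega$ generates a member of $\mathcal P_H$ for each fixed $\mu$. By (15) and Fatou's lemma, for some $\mu$ its lower limiting coverage is at most $1-H+3\varepsilon+1/(m+1)$. Since $\varepsilon$ and $m$ were arbitrary, the theorem follows. ∎
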